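\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\uL}{\mathrm{L}}
\newcommand{\uR}{\mathrm{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
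\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Weyl quantisation and graph refinement in loop quantum gravity-type models: A proof by slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stottmeister and Thiemann showed that the Weyl and Kohn-Nirenberg quantisations for compact Lie groups are compatible with the projective structure of the truncated phase spaces of loop quantum gravity. We give a short proof of this theorem. The configuration space of a fine graph is a disjoint union of copies of that of a coarse graph, which we call slices. Covectors restrict to slices, operators act on them separately, and the curves along which the quantisation is defined stay inside them. One computation therefore covers all refinements and both orderings. The argument also yields a compatible system over non-oriented graphs, whose existence the original article assumes but leaves open.
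\end{abstract}

\tableofcontents

\section{Introduction}

Models of loop quantum gravity-type are built from finite dimensional phase spaces $\Gamma_l=T^*C_l$, where $C_l$ is a product of copies of a compact Lie group $G$, one for each edge of a graph $l$ \cite{QSD7}. A quantisation of these spaces is of use for the full theory only if it respects the passage to finer graphs. The main theorem of Stottmeister and Thiemann \cite[Theorem II.10]{ST3} says that the quantisations of \cite{ST2} do so. A refinement gives Poisson maps between the phase spaces and injective $*$-morphisms between the operator algebras, quantisation intertwines the two, and both are compatible with repeated refinement and with reversal of orientation.

The proof in \cite{ST3} reduces a refinement to four elementary operations. For each of them it checks the product, the involution and the quantisation formula by manipulating distributional kernels. Transitivity and reversal need further calculations. The purpose of the present article is to replace all of these by one lemma on certain sections $j_z:C_l\to C_{l'}$ of the holonomy projection, the \emph{slices}.

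Two ingredients are known. The first is the factorisation $C_{l'}\cong C_l\times Z$, which underlies the projective state spaces of Kijowski \cite{Kij} and, for non-Abelian connections, of Lan\'ery and Thiemann \cite{LT}. It accounts for the Poisson property and for the morphism property. Indeed, \cite[Section II.B]{ST3} notes that the elementary morphisms are tensor factor embeddings up to unitary conjugation, and Brothier and Stottmeister build on this description \cite{BS1,BS2}. The second is the expression of Weyl quantisation through geodesic midpoints and Wigner functions, together with its covariance under isometries (cf.\ \cite{Lan,MACS}). Related inductive constructions, with other embeddings, are due to Arici, Stienstra and van Suijlekom \cite{ASS} and, for Abelian groups, to van Nuland \cite{vN}.

The factorisation alone does not give compatibility with quantisation, because it is not a group isomorphism and does not preserve midpoints. The only earlier proof of that compatibility for non-Abelian $G$ known to us is the calculation in \cite{ST3}. Our observation is that midpoints \emph{are} preserved along each slice, and that a pulled-back symbol probes no other directions. Moreover, a slice of a slice is a slice, which settles all consistency conditions at once. No result of \cite{ST2,ST3} is used.

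The article is organised as follows. Subsection A of section \ref{sec:main} fixes the definitions. Subsection B introduces slices and treats the phase spaces. Subsection C proves the main theorem, theorem \ref{thm:quantum}. Subsection D constructs the system over non-oriented graphs. Section \ref{sec:con} contains concluding remarks. References to \cite{ST3} follow the numbering of its arXiv version of April 2015.

\section{Graph refinement and phase space quantisation}
\label{sec:main}

Let $G$ be a compact Lie group with Lie algebra $\fg$. Haar measures have total mass one. The labels $l\in\mathcal L$ of \cite{ST3} are finite, oriented, embedded semi-analytic graphs with some additional data. None of the maps below depends on these data, so we treat $l$ as an oriented graph with edge set $E(l)$. We put
\[
C_l=G^{E(l)},\qquad \fc_l=\fg^{E(l)},\qquad \Gamma_l=T^*C_l\cong\fc_l^*\times C_l ,
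\]
where $X\in\fc_l$ is identified with the velocity of $t\mapsto\exp(tX)x$ at $x\in C_l$. The space $\Gamma_l$ carries its canonical Poisson structure. For $P_X(\theta,x)=\theta(X)$ and functions $\varphi,\psi$ on $C_l$ it reads
\begin{equation}
\label{eq:brackets}
\{\varphi,\psi\}=0,\qquad \{P_X,\varphi\}(x)=\tfrac{d}{dt}\big|_{t=0}\varphi(\exp(tX)x),\qquad \{P_X,P_Y\}=-P_{[X,Y]} .
\end{equation}

Apart from Schwartz' kernel theorem, we need one standard fact from analysis, the identification of Fr\'echet spaces $C^\infty(M\times Z)=C^\infty(Z,C^\infty(M))$ for manifolds $M,Z$ (see \cite{Tre} for both). It implies that a continuous operator between spaces of smooth functions preserves smooth dependence on a parameter.

\subsection{Refinements, kernels and symbols}

\begin{Definition}[cf.\ {\cite[Definition II.8]{ST3}}]
We write $l\lesssim l'$ if each $e\in E(l)$ is a composition
\begin{equation}
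\label{eq:pieces}
e=f_m^{s_m}\circ\dots\circ f_1^{s_1},\qquad f_i\in E(l'),\quad s_i=\pm1 .
\end{equation}
The $f_i$ are the \emph{pieces} of $e$. We write $l\lessdot_{\uL}l'$ if always $s_m=1$, $l\lessdot_{\uR}l'$ if always $s_1=1$, and $l\le l'$ if all $s_i=1$. We write $l\simeq l'$ if the graphs agree up to orientation, and $l^{-1}$ for $l$ with all edges reversed. The projection $p=p_{ll'}:C_{l'}\to C_l$ is
\[
p(y)_e=y_{f_m}^{s_m}\cdots y_{f_1}^{s_1}.
\]
\end{Definition}

As the graphs are embedded, an edge of $l'$ occurs at most once in all the decompositions \eqref{eq:pieces} together. Substitution gives $p_{ll'}\circ p_{l'l''}=p_{ll''}$.

The lifts of $p$ considered in \cite{ST3} are the following. For the piece $f_i$ of $e$ write
\begin{equation}
\label{eq:ab}
p(y)_e=a_i\,y_{f_i}^{s_i}\,b_i,\qquad
u_i=\begin{cases}a_i^{-1},& s_i=1,\\ y_{f_i}a_i^{-1},& s_i=-1,\end{cases}
\end{equation}
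where $a_i$ and $b_i$ are the products of the factors to the left and to the right of $y_{f_i}^{s_i}$. Given real weights with $c_1+\dots+c_m=1$ along each edge, put
\begin{equation}
\label{eq:pc}
\tp^{\,c}(\theta',y)=(\theta,p(y)),\qquad \theta_e=\sum_{i=1}^m c_i\,s_i\,\theta'_{f_i}\circ\Ad_{u_i}.
\end{equation}
The maps $\tp^{\uL}_{ll'}$ and $\tp^{\uR}_{ll'}$ are those with $c_m=1$, respectively $c_1=1$, and all other weights zero.

On the quantum side, let $\fL_l$ be the algebra of continuous operators on $C^\infty(C_l)$. It is identified with the space of kernels $\mathcal D'(C_l)\hat\otimes C^\infty(C_l)$ by
\begin{equation}
\label{eq:kernel}
(A\Psi)(x)=\int_{C_l}F(h,x)\Psi(h^{-1}x)\,dh ,
\end{equation}
and the convolution of kernels is the composition of operators. Via $A[\Phi,\Psi]=\langle\Phi,A\Psi\rangle_{L^2}$, we regard $\fL_l$ as a subspace of the space $\fF_l$ of continuous sesquilinear forms on $C^\infty(C_l)$, that is, of arbitrary kernels $F\in\mathcal D'(C_l\times C_l)$. The involution $F^*(h,x)=\overline{F(h^{-1},h^{-1}x)}$ then becomes $A^*[\Phi,\Psi]=\overline{A[\Psi,\Phi]}$.

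The four elementary maps of \cite{ST3} describe the addition of an edge, an inversion, and two ways of splitting an edge:
\begin{equation}
\label{eq:four}
\begin{aligned}
\eta(F)((h_2,g_2),(h_1,g_1))&=\delta(h_1)F(h_2,g_2),\\
\gamma(F)(h,g)&=F(g^{-1}h^{-1}g,g^{-1}),\\
\alpha^{\uR}(F)((h_2,g_2),(h_1,g_1))&=\delta(h_2)F(g_2h_1g_2^{-1},g_2g_1),\\
\alpha^{\uL}(F)((h_2,g_2),(h_1,g_1))&=\delta(h_1)F(h_2,g_2g_1).
\end{aligned}
\end{equation}
The variables of any further edges are left untouched.

Finally, we recall the quantisations in the form in which they are used in \cite{ST3}. Let $U\subset\fg$ be an open, star-shaped neighbourhood of $0$, invariant under $\Ad$ and $X\mapsto-X$, on which $\exp$ is a diffeomorphism onto its image. Put $U_l=U^{E(l)}$. The Haar measure is $J_l(X)\,dX$ in exponential coordinates, where
\[
J_l(X)=\prod_{e}J(X_e),\qquad J(X)=\det\frac{1-\ue^{-\ad X}}{\ad X}.
\]
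Since $G$ is compact, $\det\ue^{\ad X}=1$, and therefore
\begin{equation}
\label{eq:J}
J(0)=1,\qquad J(\pm\Ad_gX)=J(X).
\end{equation}

\begin{Definition}
The symbol space $\cS_l=\hat{\mathcal E}'_{U_l}(\fc_l^*)\hat\otimes C^\infty(C_l)$ consists of the functions
\[
\sigma(\theta,x)=\langle\check\sigma_x,\ue^{-\ui\theta(\cdot)}\rangle ,
\]
where the $\check\sigma_x$ are compactly supported distributions on $U_l$, and $\varphi\mapsto(x\mapsto\langle\check\sigma_x,\varphi\rangle)$ is a continuous operator $C^\infty(U_l)\to C^\infty(C_l)$. For $0<\eps\le1$, the quantisation $Q(\sigma)\in\fF_l$ has the kernel
\[
F_\sigma(\exp X,x)=\int_{\fc_l^*}\frac{d\theta}{(2\pi\eps)^{\dim C_l}}\,\ue^{\frac{\ui}{\eps}\theta(X)}\,\sigma(\theta,\exp(-\tau X)x),\qquad X\in U_l,
\]
extended by zero. The value $\tau=\frac12$ gives the Weyl quantisation, and $\tau=0$ the Kohn-Nirenberg quantisation.
\end{Definition}

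This kernel is a distribution. To write out its meaning, insert it into \eqref{eq:kernel}, pair with $\Phi$, and substitute $h=\exp(\eps X)$ and $x\mapsto\exp(\tau\eps X)x$. The result is
\begin{equation}
\label{eq:Q}
\begin{aligned}
Q(\sigma)[\Phi,\Psi]&=\int_{C_l}\langle\check\sigma_x,W_x[\Phi,\Psi]\rangle\,dx,\\
W_x[\Phi,\Psi](X)&=J_l(\eps X)\,\overline{\Phi(\exp(\tau\eps X)x)}\;\Psi(\exp((\tau-1)\eps X)x).
\end{aligned}
\end{equation}

\begin{Remark}
Forms are needed to give the theorem a meaning on all of $\fL_l$ and $\cS_l$. The adjoint of the operator $\Psi\mapsto\Psi(1)\cdot1$ does not preserve $C^\infty(G)$. Nor does every Weyl quantisation: for $G=U(1)$, take $\check\sigma_x=\delta_{\phi(x)}$ with a smooth $\phi:G\to U$ such that $\phi(\exp X)=-2X/\eps$ for small $X$. Then $Q(\sigma)[\,\cdot\,,1]$ is a measure with an atom.
\end{Remark}

\subsection{Slices and the projective-phase space structure}

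\begin{Definition}
A \emph{marking} $\mu$ of $l\lesssim l'$ selects one piece $\mu(e)$ of every $e\in E(l)$. The marking $\uL$ selects the last piece $f_m$, and $\uR$ the first piece $f_1$. If $\nu$ is a marking of $l'\lesssim l''$, then $\nu\mu:e\mapsto\nu(\mu(e))$ is a marking of $l\lesssim l''$.

A \emph{slice} of $\mu$ is a section $C_l\to C_{l'}$ of $p$ whose components on the unmarked edges of $l'$ are constant.
\end{Definition}

Write $a_e,b_e,s_e,u_e$ for the quantities in \eqref{eq:ab} that belong to the marked piece of $e$, and let $Z=G^{E(l')\setminus\mu(E(l))}$. The factors $a_e$ and $b_e$ involve only unmarked edges. Solving \eqref{eq:ab} thus shows that for each $z\in Z$ there is exactly one slice $j_z$ with unmarked components $z$, namely
\begin{equation}
\label{eq:slice}
j_z(x)_{\mu(e)}=(a_e^{-1}x_e\,b_e^{-1})^{s_e}.
\end{equation}
For $y\in C_{l'}$ we define $k_y:C_l\to C_{l'}$ and its derivative $\kappa_y:\fc_l\to\fc_{l'}$ by
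\[
k_y(h)_{\mu(e)}=u_e\,h_e^{s_e}\,u_e^{-1},\qquad (\kappa_yX)_{\mu(e)}=s_e\Ad_{u_e}X_e ,
\]
with unmarked components $1$ and $0$, respectively. By \eqref{eq:J} and the invariance of $U$,
\begin{equation}
\label{eq:kappa}
\kappa_y(U_l)\subset U_{l'},\qquad J_{l'}\circ\kappa_y=J_l .
\end{equation}

\begin{Lemma}
\label{lem:slices}
\begin{enumerate}
\item[(a)] The map $(x,z)\mapsto j_z(x)$ is a diffeomorphism $C_l\times Z\to C_{l'}$ that preserves the Haar measure.
\item[(b)] If $y=j_z(x)$, then $j_z(hx)=k_y(h)\,y$ for $h\in C_l$. In particular,
\begin{equation}
\label{eq:key}
j_z(\exp(X)x)=\exp(\kappa_yX)\,y,\qquad X\in\fc_l .
\end{equation}
\item[(c)] If $j$ is a slice of $\mu$ and $j'$ is a slice of $\nu$, then $j'\circ j$ is a slice of $\nu\mu$. The images of these compositions cover $C_{l''}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The inverse sends $y$ to $p(y)$ and the unmarked components of $y$. For fixed $z$, the map \eqref{eq:slice} consists of translations and inversions, which preserve the Haar measure.

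(b) We drop the index $e$. Replacing $x$ by $hx$ in \eqref{eq:slice} replaces $y_\mu^{s}$ by $(a^{-1}ha)\,y_\mu^{s}$. For $s=1$ this is the claim. For $s=-1$ the new component is $y_\mu a^{-1}h^{-1}a=(uh^{-1}u^{-1})\,y_\mu$.

(c) The map $j'\circ j$ is a section of $p_{ll''}$. An edge of $l''$ that is unmarked for $\nu\mu$ is either unmarked for $\nu$, or equal to $\nu(f)$ with $f$ unmarked for $\mu$. In the first case its component is constant along $j'$. In the second case, by \eqref{eq:slice}, its component along $j'$ depends only on the $f$-component of the argument, which is constant along $j$. The covering property follows by applying (a) twice.
\end{proof}

The consistency conditions will all come from two identities between markings. Let $\iota$ denote the unique marking between graphs that agree up to orientation. Then
\begin{align}
\uL_{l''l'}\,\uL_{l'l}&=\uL_{l''l}\quad\text{if } l\lessdot_{\uL}l'\lesssim l'',\label{eq:mark1}\\
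\uL_{l'l}\,\iota_{ll^{-1}}&=\iota_{l'l'^{-1}}\,\uR_{l'^{-1}l^{-1}}\quad\text{if } l\lesssim l',\label{eq:mark2}
\end{align}
and the same holds with $\uL$ and $\uR$ exchanged. The first says that, if the last piece of $e$ is oriented like $e$, then its own last piece is the last piece of $e$ in $l''$. The second says that the last piece of $e$ is the first piece of $e^{-1}$. Since $l\le l'$ implies both $l\lessdot_{\uL}l'$ and $l\lessdot_{\uR}l'$, \eqref{eq:mark1} covers the order $\le$ as well.

To a marking we associate the map
\begin{equation}
\label{eq:pmu}
\tp^{\mu}:\Gamma_{l'}\to\Gamma_l,\qquad \tp^{\mu}(\theta',y)=(\theta'\circ\kappa_y,\,p(y)).
\end{equation}
This is \eqref{eq:pc} with weight one on the marked pieces and zero elsewhere. In particular, the markings $\uL$ and $\uR$ give $\tp^{\uL}_{ll'}$ and $\tp^{\uR}_{ll'}$.

\begin{Theorem}[cf.\ {\cite[Theorem II.9]{ST3}}]
\label{thm:classical}
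The map $\tp^\mu$ is a smooth, surjective Poisson map, so that its pull-back $C^\infty(\Gamma_l)\to C^\infty(\Gamma_{l'})$ is injective, continuous and Poisson. Moreover, $\tp^\mu\circ\tp^\nu=\tp^{\nu\mu}$. In particular:
\begin{enumerate}
\item For $l\simeq l'$, the maps $\tp^{\uL}_{ll'}=\tp^{\uR}_{ll'}=:\tp_{ll'}$ and $\tp_{l'l}$ are mutually inverse.
\item The maps $\tp^{\uL}$ are transitive for $\le$ and $\lessdot_{\uL}$, and the maps $\tp^{\uR}$ for $\le$ and $\lessdot_{\uR}$.
\item For $l\lesssim l'$, we have $\tp_{l^{-1}l}\circ\tp^{\uL}_{ll'}=\tp^{\uR}_{l^{-1}l'^{-1}}\circ\tp_{l'^{-1}l'}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{eq:key}, $\kappa_y$ is the differential of the slice through $y$. Hence $\tp^\mu$ pulls a covector back along the slice through its base point. In other words, it is the first projection of $T^*C_{l'}\cong T^*C_l\times T^*Z$, where the identification is the cotangent lift of lemma \ref{lem:slices}(a). This is a surjective Poisson map. The composition law is the chain rule together with lemma \ref{lem:slices}(c). Statements 1--3 follow from it by the uniqueness of $\iota$, \eqref{eq:mark1} and \eqref{eq:mark2}.
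\end{proof}

Theorem II.9 of \cite{ST3} ends with the assertion that, in general, no other weights give Poisson maps. This is not needed for the main theorem, and it requires a small correction.

\begin{Proposition}
\label{prop:weights}
If $\fg$ is Abelian, every $\tp^{\,c}$ is Poisson. Otherwise $\tp^{\,c}$ is Poisson if and only if, along every edge, all sums $d_n=c_n+\dots+c_m$ lie in $\{0,1\}$. For non-negative weights, or for $m\le2$, this means that one weight is $1$ and the others vanish. For $m=3$ there is the further solution $c=(1,-1,1)$.
\end{Proposition}

\begin{proof}
Different edges of $l$ involve different variables, so we consider a single edge. Use the coordinates $v_n=y_{f_m}^{s_m}\cdots y_{f_n}^{s_n}$, with conjugate momenta $\Pi^n_X$ as in \eqref{eq:brackets}. Then $x=v_1$. If $f_i$ is marked, the motion $x\mapsto hx$ along a slice multiplies $v_1,\dots,v_i$ by $h$ from the left and fixes the other $v_n$. Therefore \eqref{eq:pc} reads
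\[
P_X\circ\tp^{\,c}=\sum_ic_i\sum_{n\le i}\Pi^n_X=\sum_nd_n\Pi^n_X .
\]
The first two brackets in \eqref{eq:brackets} are preserved, because $d_1=1$. The third is preserved if and only if $\sum_n(d_n^2-d_n)\Pi^n_{[X,Y]}=0$ for all $X,Y\in\fg$. As the $\Pi^n$ are independent coordinates, the claim follows.
\end{proof}

\subsection{Weyl quantisation}

By lemma \ref{lem:slices}(a), the map $\Psi\mapsto(z\mapsto j_z^*\Psi)$ identifies $C^\infty(C_{l'})$ with $C^\infty(Z,C^\infty(C_l))$. An operator $A\in\fL_l$ acts pointwise on the latter space. Thus there is exactly one $\alpha^\mu(A)\in\fL_{l'}$ such that
\begin{equation}
\label{eq:alpha}
j_z^*\,\alpha^\mu(A)=A\,j_z^*\qquad\text{for all } z\in Z .
\end{equation}
Since the Haar measure is preserved, we also have
\begin{equation}
\label{eq:alphaform}
\alpha^\mu(A)[\Phi,\Psi]=\int_ZA[j_z^*\Phi,j_z^*\Psi]\,dz ,
\end{equation}
and this formula extends $\alpha^\mu$ to a map $\fF_l\to\fF_{l'}$. We write $\alpha^{\uL}_{l'l}$, $\alpha^{\uR}_{l'l}$ and $\alpha_{l'l}$ for the maps that belong to $\uL$, $\uR$ and $\iota$.

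\begin{Theorem}[cf.\ {\cite[Theorem II.10 and Corollary II.11]{ST3}}]
\label{thm:quantum}
Let $l\lesssim l'$, and let $\mu$ be a marking, for instance $\uL$ or $\uR$.
\begin{enumerate}
\item The map $\alpha^\mu:\fL_l\to\fL_{l'}$ is an injective, unital $*$-morphism, and a $*$-isomorphism if $l\simeq l'$. It satisfies $\alpha^\mu(A)\,p^*=p^*A$.
\item We have $\alpha^\nu\circ\alpha^\mu=\alpha^{\nu\mu}$ on $\fL_l$. In particular, the maps $\alpha^{\uL}_{l'l}$ are transitive for $\le$ and $\lessdot_{\uL}$, the maps $\alpha^{\uR}_{l'l}$ are transitive for $\le$ and $\lessdot_{\uR}$, and
\[
\alpha^{\uR}_{l'l}\circ\alpha_{ll^{-1}}=\alpha_{l'l'^{-1}}\circ\alpha^{\uL}_{l'^{-1}l^{-1}} .
\]
\item On kernels, $\alpha^{\uL}_{l'l}$ is the map induced by $\eta,\gamma,\alpha^{\uL}$ in \eqref{eq:four}, and $\alpha^{\uR}_{l'l}$ is the map induced by $\eta,\gamma,\alpha^{\uR}$.
\item For every $\sigma\in\cS_l$ we have $\sigma\circ\tp^\mu\in\cS_{l'}$, and for both the Weyl and the Kohn-Nirenberg quantisation
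\[
Q(\sigma\circ\tp^\mu)=\alpha^\mu(Q(\sigma)).
\]
If $Q(\sigma)\in\fL_l$, this is an identity in $\fL_{l'}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Throughout, $y=j_z(x)$, so that $x=p(y)$.

1. By uniqueness in \eqref{eq:alpha}, $\alpha^\mu$ is linear, unital and multiplicative. By \eqref{eq:alphaform}, it commutes with the involution. Since $j_z^*p^*$ is the identity, the operators $\alpha^\mu(A)p^*$ and $p^*A$ both become $A$ after composition with any $j_z^*$. Hence they are equal, and $\alpha^\mu$ is injective. If $l\simeq l'$, then $Z$ is a point and $\alpha^\mu$ is conjugation by $p^*$.

2. For slices $j$ of $\mu$ and $j'$ of $\nu$, equation \eqref{eq:alpha} and lemma \ref{lem:slices}(c) give
\[
j^*j'^*\,\alpha^\nu(\alpha^\mu(A))=A\,j^*j'^*=j^*j'^*\,\alpha^{\nu\mu}(A).
\]
The images of the maps $j'\circ j$ cover $C_{l''}$, so the two operators agree. The remaining claims follow from \eqref{eq:mark1} and \eqref{eq:mark2}.

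3. If $A$ has the kernel $F$, then \eqref{eq:alpha} and lemma \ref{lem:slices}(b) give
\[
(\alpha^\mu(A)\Psi)(y)=\int_{C_l}F(h,x)\,\Psi(k_y(h)^{-1}y)\,dh .
\]
Hence the kernel of $\alpha^\mu(A)$ at $(h',y)$ is
\[
\prod_{f\text{ unmarked}}\delta(h'_f)\cdot F\Big(\big(u_e^{-1}(h'_{\mu(e)})^{s_e}u_e\big)_{e\in E(l)},\,p(y)\Big).
\]
For the four elementary operations, $(s_e,u_e)$ equals $(1,1)$, $(-1,g)$, $(1,g_2^{-1})$ and $(1,1)$, which gives the four lines of \eqref{eq:four}. In general, $l'$ arises from $l$ by splitting edges, then inverting some of the pieces, and then adding edges. If the last half is marked in every splitting, the composite marking is $\uL$. If the first half is marked, it is $\uR$. Now apply 2.

4. Put $\sigma'=\sigma\circ\tp^\mu$. By \eqref{eq:pmu}, $\sigma'(\theta',y)=\langle\check\sigma_x,\ue^{-\ui\theta'(\kappa_y\,\cdot)}\rangle$, that is,
\[
\langle\check\sigma'_y,\varphi\rangle=\langle\check\sigma_x,\varphi\circ\kappa_y\rangle .
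\]
As $\kappa_y$ depends smoothly on $y$ and maps $U_l$ into $U_{l'}$, the right-hand side defines a continuous operator $C^\infty(U_{l'})\to C^\infty(C_{l'})$. Thus $\sigma'\in\cS_{l'}$. By \eqref{eq:key} and \eqref{eq:kappa},
\[
W_y[\Phi,\Psi]\circ\kappa_y=W_x[j_z^*\Phi,j_z^*\Psi].
\]
With \eqref{eq:Q}, lemma \ref{lem:slices}(a) and \eqref{eq:alphaform}, we conclude that
\[
Q(\sigma')[\Phi,\Psi]=\int_Z\int_{C_l}\langle\check\sigma_x,W_x[j_z^*\Phi,j_z^*\Psi]\rangle\,dx\,dz=\alpha^\mu(Q(\sigma))[\Phi,\Psi].\qedhere
\]
\end{proof}

\subsection{Inductive limit over non-oriented graphs}

The markings $\uL$ and $\uR$ are not transitive for $\lesssim$, because inversion exchanges them. A family of maps that is transitive for $\lesssim$ is assumed to exist in \cite[Commentary II.12]{ST3}, and its construction is left open in Section III of that article. Since theorems \ref{thm:classical} and \ref{thm:quantum} allow any piece to be marked, the question becomes combinatorial.

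\begin{Corollary}
\label{cor:unoriented}
There are markings $\mu_{l'l}$, for all $l\lesssim l'$, such that $\mu_{l''l'}\mu_{l'l}=\mu_{l''l}$. The associated maps form a projective system of phase spaces and an inductive system of algebras over $(\mathcal L,\lesssim)$, and these are intertwined by the Weyl and Kohn-Nirenberg quantisations.
\end{Corollary}

\begin{proof}
Consider pairs $(q,I)$, where $I$ is a non-degenerate subarc of some edge and $q$ is an endpoint of $I$. Identify $(q,I)$ and $(q,I')$ if $I$ and $I'$ share such a subarc with endpoint $q$, and call the classes \emph{germs}. An edge contains a germ if it contains one of its representatives. This notion does not refer to orientations. If an edge is divided into finitely many pieces, each of its germs lies in exactly one piece.

Fix a well-ordering of the set of all germs, and let $\mu_{l'l}(e)$ be the piece of $e$ that contains the least germ of $e$. That germ is also the least germ of $\mu_{l'l}(e)$. Hence $\mu_{l''l'}(\mu_{l'l}(e))$ is the piece of $e$ in $l''$ that contains it, which is $\mu_{l''l}(e)$. The remaining claims follow from theorems \ref{thm:classical} and \ref{thm:quantum}.
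\end{proof}

\section{Conclusions and perspectives}
\label{sec:con}

The compatibility of quantisation with refinement rests on the single identity \eqref{eq:key}: a slice maps each curve $t\mapsto\exp(tX)x$ to a curve of the same kind. The proof does not depend on the value of the ordering parameter $\tau$, and it uses only the properties \eqref{eq:J} of the Jacobian. It therefore applies unchanged to other conventions, such as replacing $J$ by $J^{1/2}$ or by $1$ in \eqref{eq:Q}.

Corollary \ref{cor:unoriented} is an existence statement that depends on a well-ordering, and the resulting system is not covariant under all diffeomorphisms. Within the class of markings this cannot be avoided, since a diffeomorphism that reverses an edge and exchanges its two halves preserves neither choice of a marked half. For questions of covariance, the orders $\lessdot_{\uL}$ and $\lessdot_{\uR}$ of \cite{LT,ST3} remain the natural choice.

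\end{document}
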